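\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=22cm,marginratio=1:1]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\udl}{\underline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\F}{\mathcal{F}}

\title[Convergence of the games for the Neumann problem]{A short proof of convergence of the deterministic games for the fully nonlinear Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daniel extended the two-person games of Kohn and Serfaty to fully nonlinear parabolic and elliptic equations with a Neumann condition, and proved that their values converge in the viscosity sense. We give a short, self-contained proof of his theorem in both settings. For the test functions that matter, the boundary rule works in favor of the player whose strategy we have to describe, so a whole-space estimate suffices. The proof uses neither the Lipschitz continuity of the nonlinearity nor the $C^2$ regularity of the boundary.
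\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Daniel \cite{D} which represents the Neumann problem for a fully nonlinear equation as a limit of deterministic two-person games. The equations are
\begin{equation}\label{par}
-u_t+f(t,x,u,Du,D^2u)=0\quad\text{for }t<T,\qquad u(\cdot,T)=g,
\end{equation}
and
\begin{equation}\label{ell}
f(x,u,Du,D^2u)+\lambda u=0 .
\end{equation}
They are posed in a possibly unbounded domain $\Omega\subset\R^N$, with the boundary condition
\begin{equation}\label{neu}
\partial_n u=h\quad\text{on }\partial\Omega .
\end{equation}
The function $f$ may be degenerate in $D^2u$ and need not be monotone in $u$.

The games originate with Kohn and Serfaty \cite{KS}, who treated the whole space and the Dirichlet problem. In each round Helen announces a vector and a matrix, and Mark answers with a small displacement. Daniel added the following rule: a point $y$ that has left $\ol\Omega$ is returned to its projection $\pi y$, and Helen is paid $|y-\pi y|\,h(\pi y)$. Each game defines two value functions $u^\eps$ and $v^\eps$. The main result of \cite{D} (Theorems 2.4 and 2.7; we use the numbering of the arXiv version) says that the upper semi-limit of $u^\eps$ is a viscosity subsolution and the lower semi-limit of $v^\eps$ is a supersolution.

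The proof in \cite{D} estimates one round near the boundary for an arbitrary test function. This takes corrected strategies for Helen, two auxiliary exponents, and a case analysis according to the distance to $\partial\Omega$ and the size of $h-\partial_n\phi$. None of this is needed for convergence. The subsolution property at a boundary point is automatic unless the test function satisfies $\partial_n\phi>h$ there. In that case the mean value theorem gives, for $y$ nearby,
\begin{equation}\label{idea}
\phi(\pi y)+|y-\pi y|\,h(\pi y)\le\phi(y).
\end{equation}
So Mark does at least as well as if there were no boundary, and he can play as in the whole space. For supersolutions the inequality is reversed, and it is Helen who can ignore the boundary.

Two further devices shorten the rest of the proof. A barrier of arbitrarily small height, obtained by mollifying an indicator function, gives the uniform bounds and the final-time condition together. And we argue with sets of states that a player can avoid leaving, so that one proposition covers the parabolic and the elliptic games.

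The theorem obtained is somewhat stronger than the original. The uniform ball conditions suffice in place of a $C^2$ boundary, which settles the $C^{1,1}$ case left open in \cite[Section 2.2.2]{D}. We do not assume that $f$ is locally Lipschitz, and we need fewer restrictions on the parameters of the game. In the elliptic case, convergence follows from the comparison principle alone. We do not discuss the oblique and mixed problems sketched in \cite[Section 6]{D}.

Several ingredients come from earlier work. The relaxed boundary condition is due to Lions \cite{L}; see \cite{B,CIL} for comparison principles. The passage to the limit is the method of Barles and Perthame \cite{BP} and Barles and Souganidis \cite{BS}. Mark's three replies in Lemma~\ref{quad} are those of \cite[Lemma 4.1]{KS}. The contraction argument for the elliptic game is from \cite{KS,D}, and the use of barriers with a large normal derivative is from \cite{D}. Daniel also observed that the whole-space estimates persist when the boundary term has a favorable sign \cite[Proposition 4.5(i) and Lemma 4.9]{D}. Our point is that these are the only cases required, and that they follow from \eqref{idea}. Sets that a player can avoid leaving are the stable bridges of Krasovskii and Subbotin \cite{KrS}; compare also the geometric dynamic programming of Soner and Touzi \cite{ST}.

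Among related results, Giga and Liu \cite{GL} gave a billiard game for curve shortening with a Neumann condition, and Hamamuki and Liu \cite{HL} extended the games to dynamic boundary conditions. Calzola, Carlini, Dupuis and Silva \cite{CCDS} and Xu and Yue \cite{XY} study schemes for Bellman equations in bounded $C^3$ domains which also penalize the overshoot. A general framework for dynamic programming principles with Dirichlet data, in which stability comes from barriers, is developed in \cite{dTRR}.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{s:games} recalls the games and states the two theorems.
\item Section~\ref{s:conv} deduces them from consistency and stability.
\item Sections~\ref{s:cons} and \ref{s:stab} prove consistency and stability. They do not use the results of Section~\ref{s:conv}.
\end{itemize}

\medskip
\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm, $\norm{\cdot}$ for the operator norm on the space $\mathcal S^N$ of symmetric matrices, and
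\[
Q_{p,\Gamma}(w)=p\cdot w+\tfrac12\,\Gamma w\cdot w .
\]
The space $C^2_b(\ol\Omega)$ consists of the restrictions to $\ol\Omega$ of functions that are $C^2$ on an open neighborhood of $\ol\Omega$ and bounded with their first two derivatives. A \emph{barrier} is a function $\phi\in C_b^2(\ol\Omega)$ such that $\partial_n\phi\ge\norm h_\infty+1$ on $\partial\Omega$.

\medskip
We end with the standing hypotheses. The domain $\Omega$ is of class $C^1$, with outer unit normal $n$. It satisfies the uniform interior and exterior ball conditions: there is $R>0$ such that
\begin{equation}\label{balls}
B(x-Rn(x),R)\subset\Omega,\qquad B(x+Rn(x),R)\subset\R^N\setminus\ol\Omega\qquad\text{for all }x\in\partial\Omega .
\end{equation}
The functions $g$ on $\ol\Omega$ and $h$ on $\partial\Omega$ are bounded and continuous. The function $f$ is continuous, and
\begin{equation}\label{mono}
f(t,x,z,p,\Gamma_1)\ge f(t,x,z,p,\Gamma_2)\qquad\text{whenever }\Gamma_1\le\Gamma_2 .
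\end{equation}
There are $q,r\ge1$ and, for each $L$, a constant $C_L$ such that
\begin{equation}\label{growth}
|f(t,x,z,p,\Gamma)|\le C_L(1+|p|^q+\norm\Gamma^r)\qquad\text{for }|z|\le L .
\end{equation}
In the parabolic setting we put $\lambda=0$ and assume more precisely that
\begin{equation}\label{growthP}
|f(t,x,z,p,\Gamma)|\le C(1+|z|+|p|^q+\norm\Gamma^r).
\end{equation}
In the elliptic setting $f$ does not depend on $t$. We assume that there are $\eta\in(0,\lambda]$ and, for each $K$, a constant $C^*_K>0$ such that
\begin{equation}\label{growthE}
|f(x,z,p,\Gamma)|\le(\lambda-\eta)|z|+C_K^*\qquad\text{for }|p|,\norm\Gamma\le K .
\end{equation}
All these hypotheses are contained in those of \cite{D}.

\section{The games}\label{s:games}

\subsection{One round}
Fix $\alpha,\beta,\gamma>0$ such that
\begin{equation}\label{param}
\alpha+\beta<1,\qquad\alpha+\gamma<1,\qquad\beta(q-1)<1+\alpha,\qquad\gamma(r-1)<2\alpha .
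\end{equation}
These are four of the conditions imposed in \cite{D}. Put $\ell=\eps^{1-\alpha}$, and take $\eps$ so small that $\ell\le R/2$. By Lemma~\ref{proj} below, the nearest point projection $\pi$ onto $\ol\Omega$ is well defined and continuous within distance $R/2$ of $\ol\Omega$.

A \emph{state} is a triple $(x,z,t)$ made of a position $x\in\ol\Omega$, Helen's debt $z\in\R$, and a discrete time $t\in\{T-j\eps^2: j=0,1,\dots\}$. A round is played as follows.
\begin{enumerate}
\item Helen chooses a \emph{move} $(p,\Gamma)\in\R^N\times\mathcal S^N$ with $|p|\le\eps^{-\beta}$ and $\norm\Gamma\le\eps^{-\gamma}$.
\item Knowing this move, Mark chooses a \emph{reply} $w\in\R^N$ with $|w|\le\ell$.
\item The state becomes $(x',z',t')$, where
\[
x'=\pi(x+w),\qquad z'=e^{\lambda\eps^2}(z+\delta),\qquad t'=t+\eps^2,
\]
and, with $\rho=|x+w-x'|$,
\begin{equation}\label{delta}
\delta=Q_{p,\Gamma}(w)+\eps^2f(t,x,z,p,\Gamma)-\rho\,h(x').
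\end{equation}
\end{enumerate}
Note that $\rho\le|w|$ and $x+w=x'+\rho\,n(x')$. When $\rho=0$, the terms $\rho\,h(x')$ and $\rho\,n(x')$ are read as zero. The pair $(x',z')$ is a continuous function of $(x,z,p,\Gamma,w)$.

Conditions \eqref{param} imply that $2\alpha+\gamma$, $\beta q$ and $\gamma r$ are less than $2$. Since
\[
|\delta|\le\eps^{1-\alpha-\beta}+\eps^{2-2\alpha-\gamma}+\eps^2|f(t,x,z,p,\Gamma)|+\ell\norm h_\infty ,
\]
we have, as $\eps\to0$ and uniformly in $x$, $t$ and the players' choices,
\begin{equation}\label{small}
\delta=o(1)\ \text{ for bounded }z,\qquad |\delta|\le o(1)(1+|z|)\ \text{ for all $z$ under \eqref{growthP}}.
\end{equation}

\subsection{Parabolic equations}
Helen's final payoff is $U^\eps(x,z,T)=g(x)-z$, and for $t<T$ her value is
\begin{equation}\label{dppP}
U^\eps(x,z,t)=\max_{p,\Gamma}\min_w U^\eps(x',z',t').
\end{equation}
The sets of moves and replies are compact. By backward induction, the extrema are therefore attained and $U^\eps$ is continuous in $(x,z)$. Define
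\[
u^\eps(x,t)=\sup\{z:U^\eps(x,z,t)\ge0\},\qquad v^\eps(x,t)=\inf\{z:U^\eps(x,z,t)\le0\}.
\]
For any family $a^\eps$ of functions of position and discrete time, $\ol a(x,t)$ and $\udl a(x,t)$ denote the semi-limits, that is, the upper and lower limits of $a^\eps(y,s)$ as $(\eps,y,s)\to(0,x,t)$ with $y\in\ol\Omega$. We use the same notation for functions of position only.

\begin{theorem}\label{thmP}
Assume \eqref{balls}--\eqref{growthP} and \eqref{param}, and let $t_*<T$. Then $\ol u$ and $\udl v$ are bounded on $\ol\Omega\times[t_*,T]$. They are respectively a viscosity subsolution and a viscosity supersolution of \eqref{par}, \eqref{neu}, and both equal $g$ at $t=T$. If this problem has a comparison principle for bounded functions, then $u^\eps$ and $v^\eps$ converge locally uniformly to its unique bounded viscosity solution.
\end{theorem}

\subsection{Elliptic equations}
Fix a barrier $\psi$. Barriers exist by Lemma~\ref{bar}; the game of \cite{D} uses a function $\psi\in C^2_b(\ol\Omega)$ with $\partial_n\psi=\norm h_\infty+1$. For a large constant $M$, set
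\[
m=M-1-2\norm\psi_\infty,\qquad \chi=m+\norm\psi_\infty+\psi ,
\]
so that $\chi$ is a barrier and $m\le\chi\le M-1$. The rounds are repeated until $|z|$ reaches $M$, and time plays no role. Helen's value $U^\eps$ is the bounded solution on $\ol\Omega\times(-M,M)$ of
\begin{equation}\label{dppE}
U^\eps(x,z)=\sup_{p,\Gamma}\inf_w
\begin{cases}
e^{-\lambda\eps^2}U^\eps(x',z')&\text{if }|z'|<M,\\
-z-\chi(x)&\text{if }z'\ge M,\\
-z+\chi(x)&\text{if }z'\le-M .
\end{cases}
\end{equation}
It is extended by $-z-\chi(x)$ for $z\ge M$ and by $-z+\chi(x)$ for $z\le-M$. Here the value functions are defined with strict inequalities:
\[
u^\eps(x)=\sup\{z:U^\eps(x,z)>0\},\qquad v^\eps(x)=\inf\{z:U^\eps(x,z)<0\}.
\]

\begin{theorem}\label{thmE}
Assume \eqref{balls}--\eqref{growth}, \eqref{growthE} and \eqref{param}, and let $M$ be sufficiently large. For small $\eps$, equation \eqref{dppE} has a unique bounded solution, and $|u^\eps|\le\chi$, $|v^\eps|\le\chi$. The functions $\ol u$ and $\udl v$ are respectively a viscosity subsolution and a viscosity supersolution of \eqref{ell}, \eqref{neu}. If this problem has a comparison principle for bounded functions, then $u^\eps$ and $v^\eps$ converge locally uniformly in $\ol\Omega$ to its unique bounded viscosity solution.
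\end{theorem}

The last assertion is stated in \cite{D} under the additional hypothesis $\udl v\le\ol u$.

\section{Convergence}\label{s:conv}

\subsection{Viscosity solutions with a Neumann condition}
We treat both problems through the equation
\begin{equation}\label{both}
-u_t+f(t,x,u,Du,D^2u)+\lambda u=0\ \text{ in }\Omega,\qquad\partial_nu=h\ \text{ on }\partial\Omega .
\end{equation}
A \emph{test function} at $(x_0,t_0)$ is a function $\phi$ of class $C^2$ near that point in $\R^{N+1}$. For $z_0\in\R$ we write
\[
\F[\phi,z_0]=-\phi_t+f(t_0,x_0,z_0,D\phi,D^2\phi)+\lambda z_0 ,
\]
all derivatives being taken at $(x_0,t_0)$.

\begin{Def}\label{visc}
Let $J$ be an open interval. An upper semicontinuous function $u$ on $\ol\Omega\times J$ is a \emph{subsolution} of \eqref{both} if $\F[\phi,u(x_0,t_0)]\le0$ whenever $u-\phi$ has a local maximum at $(x_0,t_0)$ and
\begin{equation}\label{plus}
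x_0\in\Omega,\qquad\text{or}\qquad x_0\in\partial\Omega\ \text{ and }\ \partial_n\phi(x_0,t_0)>h(x_0).
\end{equation}
A lower semicontinuous function $u$ is a \emph{supersolution} if $\F[\phi,u(x_0,t_0)]\ge0$ whenever $u-\phi$ has a local minimum at $(x_0,t_0)$ and
\begin{equation}\label{minus}
x_0\in\Omega,\qquad\text{or}\qquad x_0\in\partial\Omega\ \text{ and }\ \partial_n\phi(x_0,t_0)<h(x_0).
\end{equation}
\end{Def}

This is the usual relaxed boundary condition, written as an implication. For \eqref{par} one also requires semicontinuity up to $t=T$, with $u(\cdot,T)\le g$ for a subsolution and $u(\cdot,T)\ge g$ for a supersolution. For \eqref{ell} one omits the variable $t$. A \emph{solution} is both a subsolution and a supersolution. The \emph{comparison principle} is the assertion that every subsolution lies below every supersolution.

\begin{remark}\label{endpoint}
The definition in \cite{D} also tests at the endpoint $t_*$ of $[t_*,T]$. A locally bounded subsolution $u$ on $\ol\Omega\times(-\infty,T)$ passes this test even if the maximum is only relative to $t\ge t_*$. Indeed, make the maximum strict and add $k(t_*-t)_+^3$ to $\phi$. As $k\to\infty$, this produces two-sided local maxima which converge to $(x_0,t_*)$, along with the values of $u$. The added term does not decrease $\F$ and does not change $\partial_n\phi$, so the inequality passes to the limit. Supersolutions are treated symmetrically.
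\end{remark}

\subsection{Invariant sets}
Let $A$ be a set of states. We say that \emph{Helen can stay in $A$} from a given state if she has a move after which every reply leads into $A$. We say that \emph{Mark can stay in $A$} if to every move he has a reply leading into $A$.

\begin{prop}\label{conv}
Let $t_*<T$ and $L>0$, and for small $\eps$ let $A^\eps$ and $B^\eps$ be sets of states. Suppose that
\[
a^\eps(x,t)=\sup\{z:(x,z,t)\in A^\eps\},\qquad b^\eps(x,t)=\inf\{z:(x,z,t)\in B^\eps\}
\]
take values in $[-L,L]$ for $t_*\le t\le T$. Suppose also that Helen can stay in $A^\eps$, and Mark can stay in $B^\eps$, from every state of the respective set with $t_*\le t<T$ and $|z|\le L+\frac12$. Then $\ol a$ is a subsolution and $\udl b$ is a supersolution of \eqref{both} on $\ol\Omega\times(t_*,T)$.
\end{prop}

\begin{proof}
Let $\ol a-\phi$ have a local maximum at $(x_0,t_0)$, with \eqref{plus}, and put $z_0=\ol a(x_0,t_0)$. Adding a constant and a quartic term to $\phi$, we may assume that the maximum equals $0$ and is strict on a compact neighborhood $\mathcal N$ of $(x_0,t_0)$ in $\ol\Omega\times(t_*,T)$.

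Let $s_\eps$ be the supremum of $a^\eps-\phi$ over the points of $\mathcal N$ with discrete time. By the definition of $\ol a$, there is a sequence $\eps\to0$ along which $\liminf s_\eps\ge0$. We work along this sequence. Choose $(x_\eps,z_\eps,t_\eps)\in A^\eps$ such that $(x_\eps,t_\eps)\in\mathcal N$ and
\[
z_\eps-\phi(x_\eps,t_\eps)\ge s_\eps-\eps^3 .
\]
Then $|z_\eps|\le L+\eps^3$, and every cluster point $(x,z,t)$ of these states satisfies $\phi(x,t)\le z\le\ol a(x,t)$. Since the maximum is strict, the states converge to $(x_0,z_0,t_0)$.

From $(x_\eps,z_\eps,t_\eps)$, let Helen play a move that stays in $A^\eps$. For small $\eps$ and every reply we have $(x',t')\in\mathcal N$ and $z'\le a^\eps(x',t')$. Hence
\[
\Delta:=[z'-\phi(x',t')]-[z_\eps-\phi(x_\eps,t_\eps)]\le\eps^3 .
\]
Given $\sigma>0$, Proposition~\ref{cons}(i) provides, for small $\eps$, a reply with $\Delta\ge\eps^2(\F[\phi,z_0]-\sigma)$. Letting $\eps\to0$ and then $\sigma\to0$, we get $\F[\phi,z_0]\le0$.

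At a local minimum of $\udl b-\phi$ satisfying \eqref{minus}, choose in the same way states of $B^\eps$ that minimize $z-\phi$ up to $\eps^3$. Let Helen play the move given by Proposition~\ref{cons}(ii), and let Mark stay in $B^\eps$. Then $-\eps^3\le\Delta\le\eps^2(\F[\phi,z_0]+\sigma)$ with $z_0=\udl b(x_0,t_0)$, and so $\F[\phi,z_0]\ge0$.
\end{proof}

\subsection{The parabolic case}

\begin{proof}[Proof of Theorem~\ref{thmP}]
By Proposition~\ref{stabP}, the functions $v^\eps\le u^\eps$ are uniformly bounded on bounded time intervals, and $\ol u=\udl v=g$ at $t=T$. By \eqref{dppP}, Helen can stay in $\{U^\eps\ge0\}$ and Mark can stay in $\{U^\eps\le0\}$. Proposition~\ref{conv}, applied on arbitrarily long time intervals, shows that $\ol u$ is a subsolution and $\udl v$ is a supersolution; see Remark~\ref{endpoint} for the time $t_*$.

The comparison principle gives uniqueness and $\ol u\le\udl v$. Since $v^\eps\le u^\eps$, the upper and lower semi-limits of both families then coincide. Their common value is a continuous solution, and by compactness the convergence to it is locally uniform.
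\end{proof}

\subsection{The elliptic case}

\begin{proof}[Proof of Theorem~\ref{thmE}]
By Proposition~\ref{stabE}, $U^\eps$ is well defined and $|U^\eps+z|\le\chi$. Thus $U^\eps>0$ for $z<-\chi$ and $U^\eps<0$ for $z>\chi$. This gives $|u^\eps|,|v^\eps|\le\chi\le M-1$. By \eqref{small}, for small $\eps$ the game cannot end in one round from $|z|\le M-\frac14$. Hence
\begin{equation}\label{dppE2}
e^{\lambda\eps^2}U^\eps(x,z)=\sup_{p,\Gamma}\inf_wU^\eps(x',z')\qquad\text{for }|z|\le M-\tfrac14 .
\end{equation}
In this range Helen can stay in $\{U^\eps>0\}$ and Mark can stay in $\{U^\eps<0\}$. We regard these as time-independent sets of states and apply Proposition~\ref{conv} with $L=M-1$ and any $t_*<T$. Taking test functions independent of $t$, we find that $\ol u$ is a subsolution and $\udl v$ is a supersolution of \eqref{ell}, \eqref{neu}.

Convergence needs one more step, because $U^\eps(x,\cdot)$ might vanish on an interval, and then $v^\eps\le u^\eps$ could fail. For fixed $\eps$, let $U^*$ and $U_*$ be the upper and lower semicontinuous envelopes of $U^\eps$. Put
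\[
a^\eps(x)=\sup\{z:U^*(x,z)\ge0\},\qquad b^\eps(x)=\inf\{z:U_*(x,z)\le0\}.
\]
These functions are also bounded by $\chi$, since $\chi$ is continuous. Clearly $u^\eps\le a^\eps$ and $b^\eps\le v^\eps$. Moreover $U^\eps\le0$ for $z>u^\eps$ and $U^\eps\ge0$ for $z<v^\eps$. Therefore
\begin{equation}\label{sandwich}
b^\eps\le u^\eps\le a^\eps,\qquad b^\eps\le v^\eps\le a^\eps .
\end{equation}

Let $|z|\le M-\frac12$ and $U^*(x,z)\ge0$. Take $(x_k,z_k)\to(x,z)$ with $U^\eps(x_k,z_k)\to U^*(x,z)$, and moves $(p_k,\Gamma_k)$ that are optimal up to $1/k$ in \eqref{dppE2} at $(x_k,z_k)$. A subsequence of these moves converges to a move $(p,\Gamma)$. For every reply $w$ we have $U^\eps(x_k',z_k')\ge e^{\lambda\eps^2}U^\eps(x_k,z_k)-1/k$, and in the limit $U^*(x',z')\ge0$. So Helen can stay in $\{U^*\ge0\}$.

Similarly, let $U_*(x,z)\le0$ and fix a move. Take $(x_k,z_k)\to(x,z)$ realizing $U_*(x,z)$, and replies $w_k$ such that $U^\eps(x_k',z_k')\le e^{\lambda\eps^2}U^\eps(x_k,z_k)+1/k$. Any cluster point of $(w_k)$ is a reply for which $U_*(x',z')\le0$. So Mark can stay in $\{U_*\le0\}$.

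By Proposition~\ref{conv}, $\ol a$ is a subsolution and $\udl b$ is a supersolution. The comparison principle gives uniqueness and $\ol a\le\udl b$. By \eqref{sandwich}, all the semi-limits of $u^\eps$ and $v^\eps$ coincide, and we conclude as in the parabolic case.
\end{proof}

\section{Consistency}\label{s:cons}

\subsection{Two geometric lemmas}
For $x\in\partial\Omega$, the ball conditions \eqref{balls} say that
\begin{equation}\label{parab}
(\xi-x)\cdot n(x)\le\frac{|\xi-x|^2}{2R}\quad\text{if }\xi\in\ol\Omega,\qquad
(\xi-x)\cdot n(x)\ge-\frac{|\xi-x|^2}{2R}\quad\text{if }\xi\notin\Omega .
\end{equation}
The first lemma is classical; see \cite{F}.

\begin{lemma}\label{proj}
Within distance $R/2$ of $\ol\Omega$, the projection $\pi$ is single-valued and $2$-Lipschitz.
\end{lemma}

\begin{proof}
For $i=1,2$, let $x_i\in\ol\Omega$ be a nearest point to $y_i$, with $|y_i-x_i|\le R/2$. Then $y_i-x_i$ is zero or a positive multiple of $n(x_i)$. By \eqref{parab}, $(y_1-x_1)\cdot(x_2-x_1)\le\frac14|x_1-x_2|^2$. Adding the symmetric inequality, we obtain $\frac12|x_1-x_2|^2\le(y_1-y_2)\cdot(x_1-x_2)$.
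\end{proof}

\begin{lemma}\label{bar}
For all $\theta,\Lambda>0$ there is $\psi\in C^2_b(\R^N)$ such that $0\le\psi\le\theta$ and $\partial_n\psi\ge\Lambda$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\kappa\ge0$ be a smooth radial function supported in the unit ball, with $\int\kappa=1$ and $\kappa(0)>0$. Its integral over a hyperplane through the origin is a constant $c>0$. For $s>0$ put
\[
\psi(x)=\theta s^{-N}\int_{\R^N\setminus\Omega}\kappa\Big(\frac{\xi-x}{s}\Big)\,d\xi .
\]
Then $\psi\in C_b^2(\R^N)$ and $0\le\psi\le\theta$. Let $x\in\partial\Omega$, $n=n(x)$ and $E=\{y:x+sy\notin\Omega\}$. By \eqref{parab}, in the unit ball $E$ differs from the half-space $\{y\cdot n>0\}$ only within the slab $\{|y\cdot n|\le s/(2R)\}$. Hence, uniformly in $x$,
\[
\partial_n\psi(x)=-\frac\theta s\int_ED\kappa\cdot n=\frac\theta s\Big(-\int_{\{y\cdot n>0\}}D\kappa\cdot n+O(s)\Big)=\frac\theta s\big(c+O(s)\big).
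\]
It remains to take $s$ small.
\end{proof}

\subsection{Consistency estimates}
The next lemma concerns the game without boundary. It is a version of \cite[Lemma 4.1]{KS} that does not require $f$ to be Lipschitz.

\begin{lemma}\label{quad}
Let $L,\theta>0$. For all small $\eps$, the following holds whenever $|z|,|p_0|,\norm{\Gamma_0}\le L$, for all $x$ and $t$. To every move $(p,\Gamma)$ there is a reply $w$ such that
\[
Q_{p,\Gamma}(w)-Q_{p_0,\Gamma_0}(w)+\eps^2f(t,x,z,p,\Gamma)\ge\eps^2\min_{|\tilde p-p_0|\le\theta}f(t,x,z,\tilde p,\Gamma_0+\theta I).
\]
\end{lemma}

\begin{proof}
We omit $(t,x,z)$ from the notation, and $C$ denotes constants depending only on $L$, $\theta$ and the data. Let $a=|p-p_0|$, and let $b$ be the positive part of the largest eigenvalue of $\Gamma-\Gamma_0$. Then $\Gamma\le\Gamma_0+bI$. For small $\eps$ we have $a\le2\eps^{-\beta}$ and $b\le\norm{\Gamma-\Gamma_0}\le2\eps^{-\gamma}$.

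If $a\le\theta$ and $b\le\theta$, take $w=0$ and use \eqref{mono}. Otherwise $H=\max(a^q,b^r)$ is at least $\min(\theta^q,\theta^r)$, so \eqref{mono} and \eqref{growth} give
\[
f(p_0,\Gamma_0+\theta I)-f(p,\Gamma)\le f(p_0,\Gamma_0+\theta I)-f(p,\Gamma_0+bI)\le CH .
\]
It is thus enough to find a reply for which $G(w):=Q_{p-p_0,\Gamma-\Gamma_0}(w)\ge C\eps^2H$.

If $H=b^r$, let $w$ be an eigenvector of length $\ell$ for the eigenvalue $b$, with the sign that makes $(p-p_0)\cdot w\ge0$. Then $G(w)\ge\frac12\ell^2b$. On the other hand $\eps^2b^r\le C\eps^{2-\gamma(r-1)}b=o(\ell^2)\,b$, because $\gamma(r-1)<2\alpha$.

If $H=a^q$, let $w=\ell(p-p_0)/a$. Since $a\ge1/C$ and $\ell\eps^{-\gamma}\to0$, we have $G(w)\ge\ell a-\ell^2\eps^{-\gamma}\ge\frac12\ell a$. On the other hand $\eps^2a^q\le C\eps^{2-\beta(q-1)}a=o(\ell)\,a$, because $\beta(q-1)<1+\alpha$.
\end{proof}

\begin{prop}\label{cons}
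Let $\phi$ be a test function at $(x_0,t_0)$, let $z_0\in\R$ and $\sigma>0$, and write
\[
\Delta=[z'-\phi(x',t')]-[z-\phi(x,t)].
\]
For small $\eps$ and every state $(x,z,t)$ close enough to $(x_0,z_0,t_0)$, the following hold.
\begin{enumerate}
\item[(i)] Under \eqref{plus}, to every move Mark has a reply such that $\Delta\ge\eps^2(\F[\phi,z_0]-\sigma)$.
\item[(ii)] Under \eqref{minus}, Helen has a move such that $\Delta\le\eps^2(\F[\phi,z_0]+\sigma)$ for every reply.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Phi(w)=\phi(x',t)+\rho\,h(x')-\phi(x,t)$. By \eqref{small}, $z'=z+\delta+\eps^2(\lambda z_0+o(1))$. Also $\phi(x',t')=\phi(x',t)+\eps^2(\phi_t(x_0,t_0)+o(1))$. So \eqref{delta} gives
\begin{equation}\label{Delta}
\Delta=Q_{p,\Gamma}(w)-\Phi(w)+\eps^2f(t,x,z,p,\Gamma)+\eps^2\big(\lambda z_0-\phi_t(x_0,t_0)+o(1)\big),
\end{equation}
where $o(1)\to0$ as $(\eps,x,z,t)\to(0,x_0,z_0,t_0)$, uniformly in the players' choices. Fix $\theta>0$, and let $p_0=D\phi(x,t)$ and $\Gamma_\pm=D^2\phi(x_0,t_0)\pm\theta I$. For small $\eps$ and $(x,t)$ near $(x_0,t_0)$, Taylor's formula gives
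\begin{equation}\label{taylor}
Q_{p_0,\Gamma_-}(w)\le\phi(x+w,t)-\phi(x,t)\le Q_{p_0,\Gamma_+}(w)\qquad\text{for }|w|\le\ell .
\end{equation}

(i) We claim that $\phi(x',t)+\rho\,h(x')\le\phi(x+w,t)$. This is trivial if $\rho=0$, which is always the case when $x_0\in\Omega$. Otherwise $x+w=x'+\rho\,n(x')$, and for some point $\xi$ between $x'$ and $x+w$,
\[
\phi(x+w,t)-\phi(x',t)=\rho\,D\phi(\xi,t)\cdot n(x')\ge\rho\,h(x'),
\]
by \eqref{plus} and the continuity of $D\phi$, $n$ and $h$. The claim and \eqref{taylor} give $\Phi\le Q_{p_0,\Gamma_+}$. Insert this in \eqref{Delta} and let Mark reply as in Lemma~\ref{quad}, with $\Gamma_0=\Gamma_+$. Since $f$ is continuous, (i) follows if $\theta$ was chosen small enough.

(ii) Under \eqref{minus} the claim holds with the inequality reversed, so $\Phi\ge Q_{p_0,\Gamma_-}$. Helen plays $(p_0,\Gamma_-)$, which is allowed for small $\eps$. Then \eqref{Delta} and the continuity of $f$ give (ii).
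\end{proof}

\subsection{Application to stability}
For barriers we need a cruder estimate that is uniform in $x$.

\begin{prop}\label{barstep}
Let $\phi$ be a barrier, let $K$ bound $|D\phi|$ and $\norm{D^2\phi}$ on $\ol\Omega$, and put
\[
F(z)=\sup\{|f(t,x,z,p,\Gamma)|:\ t\in\R,\ x\in\ol\Omega,\ |p|,\norm\Gamma\le4K+1\}.
\]
Given $L>0$, the following hold for all small $\eps$ at every state with $|z|\le L$.
\begin{enumerate}
\item[(i)] To every move Mark has a reply such that $\phi(x')-\delta\le\phi(x)+\eps^2F(z)$.
\item[(ii)] Helen has a move such that $\phi(x')+\delta\le\phi(x)+\eps^2F(z)$ for every reply.
\end{enumerate}
\end{prop}

\begin{proof}
The curve $\xi(s)=\pi(x+sw)$, $0\le s\le1$, joins $x$ to $x'$ in $\ol\Omega$. By Lemma~\ref{proj} its speed is at most $2|w|$. Hence $|D\phi(\xi(s))-D\phi(x)|\le2K|w|s$, and integration along the curve gives
\[
\phi(x')\le\phi(x)+D\phi(x)\cdot(x'-x)+2K|w|^2 .
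\]
Now $x'-x=w-\rho\,n(x')$. If $\rho>0$, then $D\phi(x)\cdot n(x')\ge\partial_n\phi(x')-2K\ell\ge\norm h_\infty$ for small $\eps$. Therefore
\begin{equation}\label{barineq}
\phi(x')+\rho\,|h(x')|\le\phi(x)+Q_{p_0,\Gamma_0}(w),\qquad\text{where }p_0=D\phi(x),\quad\Gamma_0=4KI .
\end{equation}
For (i), combine \eqref{delta} and \eqref{barineq} with Lemma~\ref{quad} for $\theta=1$. For (ii), let Helen play $(-p_0,-\Gamma_0)$ and add \eqref{delta} to \eqref{barineq}.
\end{proof}

\section{Stability}\label{s:stab}

\subsection{The parabolic case}

\begin{prop}\label{stabP}
Under the hypotheses of Theorem~\ref{thmP}, for small $\eps$ we have $v^\eps\le u^\eps$ for $t_*\le t\le T$, and these functions are bounded there independently of $\eps$. Moreover $\ol u(\cdot,T)=\udl v(\cdot,T)=g$ on $\ol\Omega$.
\end{prop}

\begin{proof}
Let $\phi$ be a barrier. By \eqref{growthP}, the function $F$ of Proposition~\ref{barstep} satisfies $F(z)\le C_1(1+|z|)$ for some $C_1>0$. Put
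\[
\mu=2C_1(1+\norm\phi_\infty),\qquad W(x,t)=\phi(x)+e^{\mu(T-t)}-1,\qquad L=2\big(\norm\phi_\infty+e^{\mu(T-t_*)}\big).
\]
We claim that, for small $\eps$ and $t_*\le t\le T$,
\begin{equation}\label{claim}
\begin{aligned}
&\text{if }\phi\ge g,&&\text{then }U^\eps(x,z,t)<0\ \text{ for }z>W(x,t);\\
&\text{if }\phi\ge-g,&&\text{then }U^\eps(x,z,t)>0\ \text{ for }z<-W(x,t).
\end{aligned}
\end{equation}
Both statements hold at $t=T$. By \eqref{dppP} and backward induction, it suffices to show that Mark can stay in $\{z>W\}$ and that Helen can stay in $\{z<-W\}$.

Let $z>W(x,t)$, so that $z>-L$. If $z>L$, then \eqref{small} gives $z'\ge z/2>W(x',t')$ whatever the players do. If $|z|\le L$, put $Y=1+z-\phi(x)$. Then $Y>e^{\mu(T-t)}\ge1$ and $1+|z|\le(1+\norm\phi_\infty)Y$. The reply of Proposition~\ref{barstep}(i) gives
\[
1+z'-\phi(x')\ge Y-\eps^2F(z)\ge\big(1-\tfrac12\mu\eps^2\big)Y\ge e^{-\mu\eps^2}Y>e^{\mu(T-t')},
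\]
which says that $z'>W(x',t')$. The argument for Helen is the same, with $-z$ in place of $z$ and Proposition~\ref{barstep}(ii) in place of (i). This proves \eqref{claim}.

By Lemma~\ref{bar} there is a barrier $\phi\ge|g|$, and then \eqref{claim} shows that $|u^\eps|,|v^\eps|\le W$. Since $U^\eps<0$ for $z>u^\eps$, we also have $v^\eps\le u^\eps$.

Finally, let $x_0\in\ol\Omega$ and $\theta>0$. As $g$ is bounded and continuous, there is $\phi_0\in C_b^2(\R^N)$ with $\phi_0\ge g$ and $\phi_0(x_0)\le g(x_0)+\theta$. Add to it the function of Lemma~\ref{bar} with $\Lambda=\norm h_\infty+1+\norm{D\phi_0}_\infty$. The result is a barrier $\phi\ge g$ with $\phi(x_0)\le g(x_0)+2\theta$. By \eqref{claim},
\[
\ol u(x_0,T)\le W(x_0,T)\le g(x_0)+2\theta .
\]
The same construction for $-g$ gives $\udl v(x_0,T)\ge g(x_0)-2\theta$. Since $\udl v\le\ol u$ and $\theta$ is arbitrary, both equal $g(x_0)$.
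\end{proof}

\subsection{The elliptic case}
Let $K$ bound $|D\psi|$ and $\norm{D^2\psi}$, and let $C^*=C^*_{4K+1}$ be given by \eqref{growthE}. These constants do not depend on $M$.

\begin{prop}\label{stabE}
Under the hypotheses of Theorem~\ref{thmE}, suppose that $\eta M>C^*+\lambda(1+2\norm\psi_\infty)$. Then for small $\eps$ equation \eqref{dppE} has a unique bounded solution, and $|U^\eps(x,z)+z|\le\chi(x)$.
\end{prop}

\begin{proof}
The right-hand side of \eqref{dppE} defines a contraction $\mathcal T$, of ratio $e^{-\lambda\eps^2}$, on the bounded functions on $\ol\Omega\times(-M,M)$ with the supremum norm. It suffices to show that $\mathcal T$ preserves the nonempty closed set $\{U:|U+z|\le\chi\}$.

We apply Proposition~\ref{barstep} with $\phi=\chi$ and $L=M$. The hypothesis on $M$ gives $F(z)\le(\lambda-\eta)M+C^*<\lambda m$ for $|z|\le M$. Hence $m>0$, and $\eps^2F(z)\le(1-e^{-\lambda\eps^2})m$ for small $\eps$. Suppose that $|U+z|\le\chi$. If $|z'|<M$, then, since $e^{-\lambda\eps^2}z'=z+\delta$ and $\chi\ge m$,
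\[
\big|e^{-\lambda\eps^2}U(x',z')+z+\delta\big|\le e^{-\lambda\eps^2}\chi(x')\le\chi(x')-\eps^2F(z).
\]
With Mark's reply from Proposition~\ref{barstep}(i), this gives $e^{-\lambda\eps^2}U(x',z')+z\le\chi(x)$. With Helen's move from Proposition~\ref{barstep}(ii), it gives $e^{-\lambda\eps^2}U(x',z')+z\ge-\chi(x)$. If $|z'|\ge M$, the payoff in \eqref{dppE} is $-z\pm\chi(x)$, which obeys both bounds. Thus $|\mathcal TU+z|\le\chi$.
\end{proof}

\end{document}
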